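# Two-weight inequalities for positive dyadic operators: all exponents $0<q<p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacey, Sawyer and Uriarte-Tuero characterized the strong- and weak-type $L^p(\sigma)\to L^q(\omega)$ bounds for positive dyadic operators when $1<p\le q<\infty$. Later work covered $1\le q<p$, and Hänninen and Verbitsky asked for an explicit characterization when $q<1$. We give one for all $p>1$ and $0<q<p$, for arbitrary measures and coefficients, and for both strong and weak type. In each case the criterion is the integrability of a single truncated Wolff potential. We also show that no Wolff potential built from local means can serve when $q<1$, which answers a second question of Hänninen and Verbitsky. Finally, we close the gap between their necessary and sufficient conditions for maximal operators.

## 1. The problem and the known results

Let $\sigma,\omega$ be locally finite Borel measures on $\mathbb R^d$, and let $\lambda_Q\ge0$ be numbers indexed by the cubes of a dyadic grid. Only cubes with $\lambda_Q\sigma(Q)\omega(Q)>0$ matter. Call this family $\mathcal Q$; all sums and suprema run over it. Put

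$$
Tf=\sum_Q\lambda_Q\langle f\rangle_Q1_Q,\qquad 
\langle f\rangle_Q=\frac1{\sigma(Q)}\int_Q|f|\,d\sigma,\qquad 
\rho_Q=\sum_{R\subseteq Q}\lambda_R1_R .
$$

For $\lambda_Q=\tau_Q\sigma(Q)/|Q|$, this is the operator $T_{\boldsymbol\tau}(|f|\sigma)$ of [LSU], and $\rho_Q$ is its local testing function. The problem is to decide when $T$ maps $L^p(\sigma)$ into $L^q(\omega)$ or $L^{q,\infty}(\omega)$. For $p>1$ the following was known.

**The range $p\le q$.** Sawyer-type testing conditions characterize both bounds [LSU]. This extends theorems of Sawyer [S] and Nazarov–Treil–Volberg [NTV].

**The range $1\le q<p$.** Cascante, Ortega and Verbitsky [COV1] introduced the Wolff potential

$$
\mathcal W=\sum_Q\lambda_Q\Big(\frac1{\sigma(Q)}\int_Q\rho_Q\,d\omega\Big)^{1/(p-1)}1_Q. \tag{1}
$$

The condition $\mathcal W\in L^{q(p-1)/(p-q)}(\omega)$ characterizes the strong bound for $q=1$. For $q>1$, this condition and its dual together do so, by Tanaka [T]. Hänninen–Hytönen–Li [HHL] gave an equivalent sequential testing criterion.

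**The range $0<q<1$.** Explicit criteria were known only under extra hypotheses: either $\sup_Q\rho_Q\lesssim\inf_Q\rho_Q$ on each cube [COV2], or mutual $A_\infty$ conditions on $\sigma$ and $\omega$ [HV2]. In general, Hänninen and Verbitsky [HV1] expressed the norm as an infimum over all auxiliary families of coefficients.

They also replaced the $L^1$ mean of $\rho_Q$ in (1) by its $L^\gamma$ mean. The resulting condition is necessary for $\gamma<q$ and sufficient for $\gamma\ge1$. They posed two problems.

* [HV1, Problem 1.4] For $0<q<1\le p$, can the inequality be characterized by explicit integral conditions?
* [HV1, Problem 1.5] For $0<q<1<p$, is the $L^\gamma$ Wolff condition sufficient for some $\gamma\in[q,1)$?

**Maximal operators.** For $Mf=\sup_Q\lambda_Q\langle f\rangle_Q1_Q$ and $q<p$, the known general characterizations quantify over all linearizations or subfamilies of cubes [V, HHL]. In [HV2, Proposition 2.1] there is an explicit sufficient condition, and a necessary condition that loses an $\varepsilon$ in an exponent.

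## 2. New results

Throughout, $0<q<p<\infty$ and

$$r=\frac q{p-q}.$$

Implicit constants depend only on $p$ and $q$ unless stated otherwise, and $\sup\emptyset=0$.

For $0\le\gamma<p$ let

$$
\psi_\gamma(s)=\begin{cases}s,&0\le s\le1,\\ s^\gamma,&1\le s\le\infty,\end{cases}
$$

so that $\psi_0(s)=\min(s,1)$. For $t>0$ define

$$
\beta_{\gamma,Q}(t)=\sup\Big\{b>0:\ t\,b^p\sigma(Q)<\int_Q\psi_\gamma(b\rho_Q)\,d\omega\Big\}. \tag{2}
$$

If $p>1$ and the integral is finite, $\beta_{\gamma,Q}$ is just the inverse of the decreasing function $b\mapsto b^{-p}\sigma(Q)^{-1}\int_Q\psi_\gamma(b\rho_Q)\,d\omega$. The **truncated Wolff potential** $W_\gamma$ is given by

$$
V_{\gamma,t}=\sum_Q\lambda_Q\,\beta_{\gamma,Q}(t)\,1_Q,\qquad 
W_\gamma(x)=\sup\{t>0:\ V_{\gamma,t}(x)>1\}. \tag{3}
$$

The definition involves no auxiliary families, no supremum over collections of cubes, and no recursion. Each $\beta_{\gamma,Q}$ is computed from $\sigma(Q)$ and the $\omega$-distribution of the testing function $\rho_Q$. For $\gamma=1<p$ there is no truncation, and $W_1=\mathcal W^{p-1}$.

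**Theorem 1.** Let $1<p<\infty$ and $0<q<p$. For all $\sigma,\omega,\lambda$,

$$
\|T\|_{L^p(\sigma)\to L^q(\omega)}^p\simeq\|W_q\|_{L^r(\omega)},\qquad
\|T\|_{L^p(\sigma)\to L^{q,\infty}(\omega)}^p\simeq\|W_0\|_{L^{r,\infty}(\omega)} .
$$

Together with [LSU], this gives explicit strong- and weak-type criteria for all $1<p<\infty$ and $0<q<\infty$. It solves [HV1, Problem 1.4] for every $p>1$. The ranges claimed as new are $q<1$ for strong type and $q\le1$ for weak type. For $1<q<p$, it replaces the known pair of strong-type conditions by one condition.

**Theorem 2.** Let $1<p<\infty$ and $0<q<p$. Put

$$
m_Q=\sup_{R\subseteq Q}\lambda_R1_R,\qquad b_Q=\Big(\frac1{\sigma(Q)}\int_Qm_Q^q\,d\omega\Big)^{1/(p-q)}.
$$

Then

$$
\|M\|_{L^p(\sigma)\to L^q(\omega)}^{pr}\simeq\int\sup_Q(\lambda_Qb_Q)^q1_Q\,d\omega .
$$

The bound $\lesssim$ is [HV2, Proposition 2.1(i)]. The bound $\gtrsim$ is new and removes the $\varepsilon$-gap.

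The next result explains why the form of (1) has to change. Call $\mathfrak m$ a *mean* if it assigns a value in $[0,\infty]$ to the law of each nonnegative random variable, is positively homogeneous, and is monotone for stochastic domination. Power means, Lorentz and Orlicz norms, and quantiles are examples. Regard $\rho_Q$ as a random variable on $(Q,\omega/\omega(Q))$, and set

$$
\mathcal W_{\mathfrak m}=\sum_Q\lambda_Q\Big(\frac{\omega(Q)}{\sigma(Q)}\,\mathfrak m(\rho_Q)\Big)^{1/(p-1)}1_Q .
$$

**Theorem 3.** Let $0<q<1<p$. There is no mean $\mathfrak m$ for which $\mathcal W_{\mathfrak m}\in L^{r(p-1)}(\omega)$ characterizes the boundedness of $T:L^p(\sigma)\to L^q(\omega)$.

More precisely, let $Y$ satisfy $\mathbb P(Y>h)=\min(1,1/h)$. If $\mathfrak m(Y)<\infty$, the condition is not sufficient. If $\mathfrak m(Y)=\infty$, it is not necessary.

Since $Y\in L^\gamma$ for every $\gamma<1$, the answer to [HV1, Problem 1.5] is negative.

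### The sequence form, and consequences

For a nonnegative sequence $a=(a_Q)$ write

$$Sa=\sum_Q\lambda_Qa_Q1_Q,\qquad a^*=\sup_Qa_Q1_Q,\qquad X(a)=\int(a^*)^p\,d\sigma .$$

Let $N$ and $N_w$ be the best constants in

$$
\|Sa\|_{L^q(\omega)}\le N\,X(a)^{1/p},\qquad \|Sa\|_{L^{q,\infty}(\omega)}\le N_w\,X(a)^{1/p}.
$$

**Theorem 4.** For all $0<q<p<\infty$, including $p\le1$,

$$N^p\simeq\|W_q\|_{L^r(\omega)},\qquad N_w^p\simeq\|W_0\|_{L^{r,\infty}(\omega)}.$$

Theorem 4 implies Theorem 1 by a standard reformulation, used in [COV2, HV1]. Taking $f=a^*$ gives $\langle f\rangle_Q\ge a_Q$, so $N\le\|T\|$. Taking $a_Q=\langle f\rangle_Q$ and applying Doob's inequality gives $\|T\|\le p'N$ for $p>1$. The same argument applies to weak norms, to $M$, and to the $\ell^\nu$-valued operators below.

At $p=1$, Theorem 4 characterizes the multiplier inequality considered in [HV1]. We do not treat the operator $T$ on $L^1(\sigma)$, which is a different problem.

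Two further consequences hold for $p>1$ and $0<q<p$.

*Vector-valued operators.* Let $0<\nu<\infty$ and $T_\nu f=\big(\sum_Q(\lambda_Q\langle f\rangle_Q)^\nu1_Q\big)^{1/\nu}$. Replace $a_Q$ by $a_Q^\nu$ in the sequence form. Theorem 4 then shows that Theorem 1 holds for $T_\nu$, with the potentials formed from $(\lambda^\nu,p/\nu,q/\nu)$ in place of $(\lambda,p,q)$. The constants also depend on $\nu$.

*Riesz potentials.* Let $0<\alpha<d$. By the one-third trick there are finitely many dyadic grids $\mathcal D^i$ with

$$|x-y|^{\alpha-d}\simeq\sum_i\sum_{Q\in\mathcal D^i}|Q|^{\alpha/d-1}1_Q(x)1_Q(y).$$

Form $W_q^i$ on $\mathcal D^i$ with $\lambda_Q=\sigma(Q)|Q|^{\alpha/d-1}$. For arbitrary $\sigma$ and $\omega$, Theorem 1 gives

$$\|I_\alpha(\cdot\,\sigma)\|^p_{L^p(\sigma)\to L^q(\omega)}\simeq\sum_i\|W^i_q\|_{L^r(\omega)},$$

and the analogous weak-type statement. The constants also depend on $d$ and $\alpha$. In the same way, Theorem 2 covers the Hardy–Littlewood and fractional maximal operators.

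## 3. Preliminaries

### Reduction to finite families

Exhaust $\mathcal Q$ by increasing finite subfamilies, setting $\lambda_Q=0$ outside them. By monotone convergence, the best constants and the quantities $\rho_Q,m_Q,b_Q$ increase to their values for $\mathcal Q$. So do $\beta_{\gamma,Q}$, $V_{\gamma,t}$ and $W_\gamma$, because the inequalities in (2) and (3) are strict.

In Sections 3–6 we may therefore assume that $\mathcal Q$ is finite and nonempty. All quantities below are then finite.

### Elementary estimates

From (2) and continuity,

$$
\begin{aligned}
\int_Q\psi_\gamma(b\rho_Q)\,d\omega&\le t\,b^p\sigma(Q)&&\text{if }b>\beta_{\gamma,Q}(t),\\
\int_Q\psi_\gamma(b\rho_Q)\,d\omega&\ge t\,b^p\sigma(Q)&&\text{if }b=\beta_{\gamma,Q}(t).
\end{aligned}\tag{4}
$$

Let $L\ge1$. If $b$ belongs to the set in (2) for $Lt$, then $L^{1/p}b$ belongs to the set for $t$, since $\psi_\gamma$ is nondecreasing. Hence

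$$
\beta_{\gamma,Q}(Lt)\le L^{-1/p}\beta_{\gamma,Q}(t)\qquad(L\ge1). \tag{5}
$$

For $\delta>0$ and $u,s\ge0$ put

$$\Delta_\delta(u,s)=(u+s)^\delta-u^\delta .$$

For $0\le y<1$, the ratio $(1-y^q)/(1-y)$ lies between $1$ and $q$. Thus, for $s>0$,

$$
\min(1,q)\,s(u+s)^{q-1}\le\Delta_q(u,s)\le\max(1,q)\,s(u+s)^{q-1}. \tag{6}
$$

Given a sequence $a$, write

$$U_Q=\sum_{R\supsetneq Q}\lambda_Ra_R,\qquad U_Q^+=U_Q+\lambda_Qa_Q .$$

There is a constant $c_q\ge1$ such that, whenever $h\ge a_Q>0$,

$$
c_q^{-1}\Delta_q(U_Q,h\rho_Q)\le(U_Q^+)^q\,\psi_q\Big(\frac{h\rho_Q}{U_Q^+}\Big)\le c_q\,\Delta_q(U_Q,h\rho_Q)\quad\text{on }Q. \tag{7}
$$

Indeed, let $s=h\rho_Q(x)$ with $x\in Q$, so that $s\ge\lambda_Qa_Q$. The middle term equals $s\max(s,U_Q^+)^{q-1}$, and

$$\tfrac12(U_Q+s)\le\max(s,U_Q^+)\le U_Q+s.$$

Now (7) follows from (6).

### Regular sequences

Call $a$ *regular* if each $a_Q$ is an integer power of $2$, and $a_R\ge a_Q$ whenever $R\subseteq Q$.

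It suffices to prove upper bounds for regular sequences. By continuity we may assume that all $a_Q>0$. We then replace $a_Q$ by $\max_{R\supseteq Q}a_R$ and round up to a power of $2$. This increases $a$ and at most doubles $a^*$.

For regular $a$ and $\mathcal L\subseteq\mathcal Q$, let $\mathcal L^*$ consist of the maximal cubes of each of the families $\{Q\in\mathcal L:a_Q=2^k\}$, $k\in\mathbb Z$. Every $Q\in\mathcal L$ lies in some $F\in\mathcal L^*$ with $a_F=a_Q$. Moreover,

$$
\sum_{F\in\mathcal L^*}a_F^p\sigma(F)\le\sum_k2^{kp}\sigma(a^*\ge2^k)\lesssim X(a). \tag{8}
$$

### Stopping sequences

Let $\hat a_Q$ be the value of $a$ on the smallest cube of $\mathcal Q$ strictly containing $Q$. Set $\hat a_Q=0$ if there is no such cube. Call $a$ a *stopping sequence*, with stopping family $\mathcal F$, if

$$a_Q>2\hat a_Q\quad(Q\in\mathcal F),\qquad a_Q=\hat a_Q\quad(Q\notin\mathcal F).$$

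This is the pattern of the Muckenhoupt–Wheeden principal cubes used in [S, LSU]. Here it will be used to build test sequences. Since $a^*=\sup_{F\in\mathcal F}a_F1_F$,

$$
X(a)\le\sum_{F\in\mathcal F}a_F^p\sigma(F). \tag{9}
$$

The following pointwise estimate is the main tool for the lower bounds. It holds for every positive exponent.

**Lemma 5.** For every stopping sequence and every $\delta>0$,

$$
\sum_{F\in\mathcal F}\Delta_\delta(U_F,a_F\rho_F)\,1_F\le\frac{(Sa)^\delta}{1-\theta},\qquad\theta=2^{-\min(1,\delta)} .
$$

*Proof.* First, $\Delta_\delta(u,s/2)\le\theta\Delta_\delta(u,s)$. For $\delta\ge1$ this follows from convexity. For $\delta\le1$, concavity gives

$$\Delta_\delta(u,s/2)=2^{-\delta}\Delta_\delta(2u,s)\le2^{-\delta}\Delta_\delta(u,s).$$

Fix $x$, and let $F_1\supsetneq\dots\supsetneq F_n$ be the stopping cubes containing it. Put $u_k=U_{F_k}$ and $s_k=a_{F_k}\rho_{F_k}(x)$ for $k\le n$. Put $u_{n+1}=Sa(x)$ and $s_{n+1}=0$.

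The sequence $a$ is constant between consecutive stopping cubes. So, for $k<n$,

$$s_k=u_{k+1}-u_k+\frac{a_{F_k}}{a_{F_{k+1}}}s_{k+1},$$

while $s_n=u_{n+1}-u_n$. Therefore $u_k+s_k\le u_{k+1}+s_{k+1}/2$ for all $k\le n$. With $D_k=\Delta_\delta(u_k,s_k)$, we obtain

$$D_k\le u_{k+1}^\delta-u_k^\delta+\theta D_{k+1}.$$

Sum over $k$ and use $D_{n+1}=0$. ∎

## 4. Proof of Theorem 4: strong type

In this section $\beta_Q=\beta_{q,Q}$, $V_t=V_{q,t}$, and $I=\int W_q^r\,d\omega$. We must show that $N^{pr}\simeq I$. Put $\varepsilon=(p-q)/p\in(0,1)$.

### Upper bound

Let $a$ be regular. By telescoping,

$$(Sa)^q=\sum_Qe_Q1_Q,\qquad e_Q=(U_Q^+)^q-U_Q^q .$$

Define

$$\mathcal L=\Big\{Q:\ \frac{a_Q}{U_Q^+}>\beta_Q\big((U_Q^+)^{p-q}\big)\Big\}.$$

**Cubes in $\mathcal L$.** For $F\in\mathcal L$, apply (7), and then (4) with $b=a_F/U_F^+$ and $t=(U_F^+)^{p-q}$. This gives

$$
\int_F\Delta_q(U_F,a_F\rho_F)\,d\omega\le c_q\,a_F^p\sigma(F).
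$$

Fix $x\in F$. By regularity, the cubes $R$ with $x\in R\subseteq F$ and $a_R=a_F$ form a chain of consecutive cubes of $\mathcal Q$ starting at $F$. The sum of $e_R$ over this chain telescopes, and is at most $\Delta_q(U_F,a_F\rho_F(x))$. Integrating, summing over $F\in\mathcal L^*$, and using (8), we get

$$
\sum_{Q\in\mathcal L}e_Q\,\omega(Q)\lesssim X(a). \tag{10}
$$

**Cubes outside $\mathcal L$.** Choose $L\ge1$ with $\max(1,q)L^{-\varepsilon}\le\frac12$. Fix $x$ and any $w>W_q(x)^{1/(p-q)}$, so that $V_{w^{p-q}}(x)\le1$.

By telescoping, the cubes $Q\ni x$ with $U_Q^+\le Lw$ contribute at most $(Lw)^q$ to $\sum e_Q$. If $x\in Q\notin\mathcal L$ and $U_Q^+>Lw$, then (6), the definition of $\mathcal L$, and (5) give

$$
\begin{aligned}
e_Q&\le\max(1,q)\,(U_Q^+)^q\,\lambda_Q\frac{a_Q}{U_Q^+}\\
&\le\max(1,q)\,Sa(x)^q\,\lambda_Q\,\beta_Q\big((Lw)^{p-q}\big)\\
&\le\tfrac12\,Sa(x)^q\,\lambda_Q\,\beta_Q(w^{p-q}).
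\end{aligned}
$$

These terms sum to at most $\frac12Sa(x)^q$. Letting $w$ decrease to $W_q(x)^{1/(p-q)}$, we obtain

$$
\sum_{Q\notin\mathcal L}e_Q1_Q\le L^qW_q^r+\tfrac12(Sa)^q. \tag{11}
$$

Integrate (11), add (10), and absorb the last term:

$$\int(Sa)^q\,d\omega\lesssim X(a)+I .$$

By Section 3, this holds for all nonnegative $a$. Take the supremum over $a$ with $X(a)=\mu$, where $\mu>I$. This gives $N^q\mu^{q/p}\lesssim\mu$, that is, $N^{pr}\lesssim\mu$. Hence $N^{pr}\lesssim I$.

### Lower bound

We construct a stopping sequence, working from large cubes to small ones. Suppose that $a_R$ is defined for all $R\supsetneq Q$, so that $U_Q$ and $\hat a_Q$ are known. Let

$$
h_Q=\max\Big\{h\ge0:\ h^p\sigma(Q)\le c_q\int_Q\Delta_q(U_Q,h\rho_Q)\,d\omega\Big\}.
$$

The set is closed and contains $0$. It is bounded because $q<p$.

If $h_Q>2\hat a_Q$, put $Q\in\mathcal F$ and $a_Q=h_Q$. Otherwise put $a_Q=\hat a_Q$. In both cases $h_Q\le2a_Q$. A maximal cube of $\mathcal Q$ has $U_Q=0$ and hence $h_Q>0$. So every $a_Q$ is positive.

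**The size of $Sa$.** Let $J=\int(Sa)^q\,d\omega$. By (9) and Lemma 5,

$$
X(a)\le c_q\sum_{F\in\mathcal F}\int_F\Delta_q(U_F,a_F\rho_F)\,d\omega\lesssim J .
$$

Thus $J\le N^qX(a)^{q/p}\lesssim N^qJ^{q/p}$, and so

$$J\lesssim N^{pr}. \tag{12}$$

**$Sa$ controls the potential.** We claim that, for every $Q$,

$$
\beta_Q\big((U_Q^+)^{p-q}\big)\le\frac{2a_Q}{U_Q^+}. \tag{13}
$$

Let $b$ belong to the set in (2) for $t=(U_Q^+)^{p-q}$, and put $h=bU_Q^+$. Then

$$h^p\sigma(Q)<(U_Q^+)^q\int_Q\psi_q(h\rho_Q/U_Q^+)\,d\omega .$$

If $h\ge a_Q$, then (7) shows that $h\le h_Q\le2a_Q$. So $h\le2a_Q$ in all cases, which proves (13).

Fix $x$ in some cube of $\mathcal Q$; elsewhere $W_q=0$. Let $u=Sa(x)$ and $L=(2/\varepsilon)^{1/\varepsilon}$. Since $U_Q^+\le u$ for $Q\ni x$, estimates (5) and (13) give

$$
\begin{aligned}
V_{(Lu)^{p-q}}(x)
&\le\sum_{Q\ni x}\Big(\frac{U_Q^+}{Lu}\Big)^{\varepsilon}\frac{2\lambda_Qa_Q}{U_Q^+}\\
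&\le\frac2{(Lu)^\varepsilon}\sum_{Q\ni x}\int_{U_Q}^{U_Q^+}v^{\varepsilon-1}\,dv
=\frac2{\varepsilon L^\varepsilon}=1 .
\end{aligned}
$$

Hence $W_q(x)\le(Lu)^{p-q}$, that is, $W_q^r\le L^q(Sa)^q$. By (12), $I\lesssim N^{pr}$. ∎

## 5. Proof of Theorem 4: weak type

Now $\beta_Q=\beta_{0,Q}$ and $V_t=V_{0,t}$. Since $\{W_0>t\}\subseteq\{V_t>1\}\subseteq\{W_0\ge t\}$, we have

$$K:=\sup_{t>0}t^r\omega(V_t>1)=\|W_0\|_{L^{r,\infty}(\omega)}^r .$$

This is finite by (5), as $\mathcal Q$ is finite. We show that $N_w^{pr}\simeq K$.

### Upper bound

Let $a$ be regular, let $t>0$, and put $\mathcal L=\{Q:a_Q>\beta_Q(t)\}$. Then

$$Sa\le V_t+\sum_{F\in\mathcal L^*}a_F\rho_F .$$

Wherever the last sum exceeds $1$, we have $\sum_F\min(a_F\rho_F,1)\ge1$. So (4) and (8) give

$$
\omega(Sa>2)\le Kt^{-r}+\sum_{F\in\mathcal L^*}\int_F\min(a_F\rho_F,1)\,d\omega\lesssim Kt^{-r}+tX(a).
$$

Optimizing in $t$ gives $\omega(Sa>2)\lesssim K^{1-q/p}X(a)^{q/p}$. This extends to all nonnegative $a$. By homogeneity $N_w^q\lesssim K^{1-q/p}$, which is $N_w^{pr}\lesssim K$.

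### Lower bound

Choose $t$ such that $G=\{V_t>1\}$ satisfies $t^r\omega(G)\ge K/2$. Let $E=\{V_t>\frac12\}$. By (5), $E\subseteq\{V_{2^{-p}t}>1\}$. Therefore

$$\omega(E)\le2^{pr}Kt^{-r}\lesssim\omega(G).$$

Construct a stopping sequence from large cubes to small ones. Put $Q\in\mathcal F$ and $a_Q=\beta_Q(t)$ if

$$Q\subseteq E,\qquad U_Q\le1,\qquad\text{and}\qquad\beta_Q(t)>2\hat a_Q .$$

Otherwise put $a_Q=\hat a_Q$.

We first show that $Sa>\frac14$ on $G$, by a maximum principle as in [LSU]. Let $x\in G$, and consider the cubes containing $x$ that are not contained in $E$. If there are any, the smallest contains a point $y\notin E$. Their total contribution to $V_t(x)$ is then at most $V_t(y)\le\frac12$. Hence

$$\sum_{x\in Q\subseteq E}\lambda_Q\beta_Q(t)>\tfrac12 .$$

If $Sa(x)>1$ we are done. Otherwise every cube in this sum has $U_Q\le1$, and therefore $a_Q\ge\beta_Q(t)/2$. This gives $Sa(x)>\frac14$.

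Put $Z=N_w^qX(a)^{q/p}$, so that $\omega(Sa>v)\le Zv^{-q}$ for all $v>0$. In particular,

$$\omega(E)\lesssim\omega(G)\lesssim Z .$$

Let $\delta=\frac12\min(1,q)$. For $u\le1$, concavity gives

$$\Delta_\delta(u,s)\ge\Delta_\delta(1,s)\ge(2^\delta-1)\min(s,1).$$

Every stopping cube lies in $E$ and has $U_F\le1$. So (9), (4) and Lemma 5 give

$$
\begin{aligned}
tX(a)&\le\sum_{F\in\mathcal F}\int_F\min(a_F\rho_F,1)\,d\omega
\lesssim\int_E(Sa)^\delta\,d\omega\\
&\le\omega(E)+Z\int_1^\infty\delta v^{\delta-1-q}\,dv\lesssim Z .
\end{aligned}
$$

It follows that $X(a)^{q/p}\lesssim(N_w^q/t)^r$. Since $q(1+r)=pr$, we get $Z\lesssim N_w^{pr}t^{-r}$. Finally,

$$K\le2t^r\omega(G)\lesssim t^rZ\lesssim N_w^{pr}.$$

This completes the proofs of Theorems 4 and 1. ∎

## 6. Proof of Theorem 2

Put $S_\infty a=\sup_Q\lambda_Qa_Q1_Q$, and let $N_\infty$ be the best constant in $\|S_\infty a\|_{L^q(\omega)}\le N_\infty X(a)^{1/p}$. As in Section 2, $N_\infty\simeq\|M\|$. Let $B=\sup_Q\lambda_Qb_Q1_Q$.

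**Upper bound.** We include a short proof of this known direction. Let $a$ be regular and put $\mathcal L=\{Q:a_Q>b_Q\}$. Then

$$(S_\infty a)^q\le B^q+\sum_{F\in\mathcal L^*}(a_Fm_F)^q .$$

For $F\in\mathcal L$ we have $\int(a_Fm_F)^q\,d\omega=a_F^qb_F^{p-q}\sigma(F)\le a_F^p\sigma(F)$. By (8),

$$\int(S_\infty a)^q\,d\omega\lesssim\int B^q\,d\omega+X(a).$$

Scaling as in Section 4 gives $N_\infty^{pr}\lesssim\int B^q\,d\omega$.

**Lower bound.** Construct a stopping sequence from large cubes to small ones. Put $Q\in\mathcal F$ and $a_Q=b_Q$ if both

$$b_Q>2\hat a_Q\qquad\text{and}\qquad\lambda_Qb_Q>2\sup_{R\supsetneq Q}\lambda_Ra_R .$$

Otherwise put $a_Q=\hat a_Q$. In every case $\lambda_Qb_Q\le2\sup_{R\supseteq Q}\lambda_Ra_R$. Hence $B\le2S_\infty a$.

Fix $x$, and let $F_1\supsetneq\dots\supsetneq F_n$ be the stopping cubes containing it. Say that a cube $R\ni x$ has generation $l$ if $F_l$ is the smallest stopping cube containing $R$. Let $v_l$ be the maximum of $\lambda_Ra_R$ over generation $l$.

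The second stopping condition gives $v_{l+1}>2v_l$. If $R$ has generation $l\ge k$, the first gives $a_{F_k}\le2^{k-l}a_R$. Hence

$$a_{F_k}\lambda_R\le2^{k-l}v_l\le2^{k-n}v_n .$$

So $a_{F_k}m_{F_k}(x)\le2^{k-n}S_\infty a(x)$. Use (9) and the definition of $b_F$, and sum the geometric series:

$$
X(a)\le\sum_{F\in\mathcal F}b_F^p\sigma(F)=\int\sum_{F\in\mathcal F}(a_Fm_F)^q\,d\omega\lesssim\int(S_\infty a)^q\,d\omega=:J .
$$

As in (12), $J\lesssim N_\infty^{pr}$. Therefore $\int B^q\,d\omega\le2^qJ\lesssim N_\infty^{pr}$. ∎

## 7. Proof of Theorem 3

The example encodes $n$ rounds of the St. Petersburg game in the dyadic tree.

**Construction.** Let $\omega$ be Lebesgue measure on $[0,1)$. Identify dyadic intervals $Q\subseteq[0,1)$ with finite binary words. Let $k(Q)$ be the number of ones in the word and $j(Q)$ the number of trailing zeros.

Call $F$ a *root* if $j(F)=0$, and let $x_F$ be its left endpoint. Distinct roots have distinct left endpoints. For each $k$, the roots with $k(F)=k$ partition $[0,1)$ up to a null set.

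Fix $n\ge1$ and define

$$
\sigma=\sum_{F\text{ root},\ k(F)<n}4^{-pk(F)}|F|\,\delta_{x_F},\qquad
\lambda_Q=4^{-k(Q)}2^{j(Q)}\quad\text{if }k(Q)<n .
$$

All other $\lambda_Q$ are zero.

Let $Q$ have parameters $k<n$ and $j$. The atom at its left endpoint has mass $4^{-pk}2^j|Q|$. Every other atom in $Q$ comes from a root $F\subset Q$ with $k(F)>k$. Therefore

$$
4^{-pk}2^j|Q|\le\sigma(Q)\le2\cdot4^{-pk}2^j|Q| . \tag{14}
$$

**The local distributions.** Let $\xi_k(x)$ be the number of zeros between the $k$-th and $(k+1)$-st ones in the binary expansion of $x$, with $\xi_0$ counting the initial zeros. These variables are independent, and $\mathbb P(\xi_k\ge i)=2^{-i}$. In particular,

$$\min\Big(1,\frac1{2h}\Big)\le\mathbb P(2^{\xi_k}>h)\le\frac1h .$$

Conditionally on $Q$, the variables $\eta_0=\xi_k-j$ and $\eta_l=\xi_{k+l}$, $l\ge1$, have this same law. On $Q$,

$$2^{\eta_0}\le\frac{\rho_Q}{\lambda_Q}\le2\sum_{l\ge0}4^{-l}2^{\eta_l}.$$

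If the right side exceeds $h$, then $2^{\eta_l}>2^lh/4$ for some $l$. This has probability at most $8/h$. So $\rho_Q/\lambda_Q$ lies stochastically between $Y/2$ and $8Y$, and

$$\tfrac12\lambda_Q\,\mathfrak m(Y)\le\mathfrak m(\rho_Q)\le8\lambda_Q\,\mathfrak m(Y).$$

By (14), $\lambda_Q\big(\lambda_Q|Q|/\sigma(Q)\big)^{1/(p-1)}\simeq2^{j(Q)}$. Summing over the intervals containing a point gives, almost everywhere,

$$
\mathcal W_{\mathfrak m}\simeq\mathfrak m(Y)^{1/(p-1)}\,\Sigma_n,\qquad\Sigma_n=\sum_{k<n}2^{\xi_k}. \tag{15}
$$

**The case $\mathfrak m(Y)=\infty$.** Take $n=1$. Then $\sigma=\delta_0$ and $Tf\le2|f(0)|\,2^{\xi_0}$. Since $q<1$, we have $2^{\xi_0}\in L^q(\omega)$, so $T$ is bounded. But $\mathcal W_{\mathfrak m}=\infty$ on $[0,1)$. The condition is not necessary.

**The case $\mathfrak m(Y)<\infty$.** Define $f(x_F)=4^{k(F)}$. Then $\|f\|_{L^p(\sigma)}^p=n$ and $\langle f\rangle_Q\ge4^{k(Q)}$, so $Tf\ge\Sigma_n$.

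Put $\kappa=r(p-1)$. Since $q<1$, we have $\kappa<q$. As $\omega$ is a probability measure,

$$
\|T\|^p\ge\frac{\|\Sigma_n\|_{L^q}^p}n\ge\Big\|\frac{\Sigma_n}n\Big\|_{L^\kappa}\,\|\Sigma_n\|_{L^\kappa}^{p-1}. \tag{16}
$$

Because $\mathbb E\,2^{\xi_0}=\infty$, the strong law of large numbers gives $\Sigma_n/n\to\infty$ almost surely. By Fatou's lemma, $\|\Sigma_n/n\|_{L^\kappa}\to\infty$.

Multiplying all $\lambda_Q$ by $c>0$ multiplies both $\|T\|^p$ and $\|\mathcal W_{\mathfrak m}\|_{L^\kappa}^{p-1}$ by $c^p$. By (15) and (16), for each $i\ge1$ we can therefore choose $n$ and $c$ so that

$$\|T\|\ge i,\qquad\int\mathcal W_{\mathfrak m}^\kappa\,d\omega\le2^{-i}.$$

Translate the $i$-th example to $[i,i+1)$ and take the union of these examples. The resulting measures are locally finite and $\int\mathcal W_{\mathfrak m}^\kappa\,d\omega\le1$, but $T$ is unbounded. The condition is not sufficient. ∎
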